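\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dfc}{\mathsf{def}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dia}[3]{#1\Diamond\lceil #2:#3\rceil}

\title{A Rank-Preserving van Benthem--Rosen Theorem\\ for Quantitative Probabilistic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

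\begin{document}
\maketitle

\begin{abstract}
Wild, Schr\"oder, Pattinson and K\"onig have shown that a formula of quantitative probabilistic first-order logic of rank~$n$ that is non-expansive w.r.t.\ behavioural distance can be approximated by modal formulas of rank~$3^n$. We lower this bound to~$n$, which is optimal, and show that it holds over finite models as well. More generally, the distance of an arbitrary first-order formula from the modal formulas of its own rank lies between one half and one times the amount by which it violates non-expansiveness. The results allow arbitrary continuous connectives, and yield a characterization of \L{}ukasiewicz probabilistic modal logic. We show that approximation cannot be strengthened to equivalence, whichever connectives are added to the modal logic, and we give an exact characterization theorem for the first-order logic extended with the support relation. Finally, non-expansive second-order formulas also turn out to be approximable by modal formulas, without fixed points.
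\end{abstract}

\section{Introduction}

Quantitative probabilistic modal logic~\cite{BW05} evaluates formulas over Markov chains in the unit interval, using a modality that computes expectations. States that are close in behavioural distance give similar values to every formula. More precisely, formulas are \emph{non-expansive}, which is the metric counterpart of bisimulation invariance. Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK18,WSPK19} prove a converse in the style of van Benthem's theorem~\cite{vB76}. They introduce a probabilistic first-order logic and show that its non-expansive formulas of rank~$n$ are uniform limits of modal formulas of rank at most~$3^n$. They ask whether one can obtain equivalence instead of approximation, and whether the theorem holds over finite models, as the classical one does by a result of Rosen~\cite{Ros97}. As further problems they name \L{}ukasiewicz connectives and an analogue of the Janin--Walukiewicz theorem~\cite{JW96}.

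An exponential bound is what one would expect, since over Kripke models the optimal bound is $2^n-1$~\cite{Otto04}. Our main result shows that the probabilistic case behaves differently:
\begin{quotation}
\noindent\emph{over all models, and also over finite models, every non-expansive first-order formula of rank~$n$ is approximable by modal formulas of rank~$n$.}
\end{quotation}
The bound is optimal for every~$n$. It remains valid if first-order quantifiers are not counted towards the rank, and if the formula uses arbitrary continuous connectives. We obtain it from an inequality with sharp constants that holds for \emph{all} formulas, non-expansive or not (Theorem~\ref{thm:main}). If a formula is merely assumed to agree on bisimilar states, then it is approximable, again in rank~$n$, by \L{}ukasiewicz modal formulas (Theorem~\ref{thm:luk}).

The question about equivalence has a negative answer. We exhibit a non-expansive formula that is not equivalent to any modal formula, even one with arbitrary connectives (Theorem~\ref{thm:inexact}). An exact theorem does hold for richer languages: once the first-order logic can refer to the support of the transition distributions, its formulas that agree on bisimilar states are, up to equivalence, precisely the guarded equality-free ones (Theorem~\ref{thm:exact}). Finally, second-order quantifiers add nothing up to approximation (Theorem~\ref{thm:so}), so the direct analogue of the Janin--Walukiewicz theorem fails.

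The proof of the main result does not go through Gaifman locality, which is the source of the exponential bound. It rests on the observation that the logic can find out whether a given state~$y$ is a successor of~$x$ only by sampling a successor and testing it for equality with~$y$. If all states are split into many copies, then behaviour is unchanged but such tests almost always fail. In the limit, equality disappears, and quantified variables lose their connection to the current state.

We fix the logics in Section~\ref{sec:logics} and collect facts about distances in Section~\ref{sec:dist}. Equality is eliminated in Section~\ref{sec:eq}, and the main results follow in Section~\ref{sec:main}. Sections~\ref{sec:exact} and~\ref{sec:so} treat exact definability and second-order logic.

\paragraph{Related Work}
The closest work is~\cite{WSPK18,WSPK19}, from which we take the setting and the finite-depth approximation theorem (Theorem~\ref{thm:wspk}). It was preceded by a theorem for fuzzy modal logic~\cite{fuzzy18}, and Wild and Schr\"oder~\cite{WS21} have unified both results coalgebraically, again in terms of approximation in bounded rank. We know of no earlier improvement of the bound~$3^n$ in the probabilistic case. For two-valued probabilistic logic, Schr\"oder, Pattinson and Litak~\cite{SPL17} have a van Benthem--Rosen theorem with infinitary modal formulas of bounded rank.

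Duplicating states is a familiar way to defeat counting. It occurs in~\cite{JW96}, and Sch\"onherr and Lutz~\cite{SL25} apply the graph version of our splitting construction to neural networks with mean aggregation. We use it, together with continuity, to hide the transitions themselves. The first step in the proof of Theorem~\ref{thm:exact} is Otto's locality argument~\cite{Otto04}, adapted to probabilistic systems in~\cite{WSPK18}. The guarded formulas in that theorem are modelled on the bounded fragment of first-order logic~\cite{ABM01}. The perturbation in Section~\ref{sec:so} amounts to the usual discounting of behavioural distances~\cite{DGJP04}.

\section{Quantitative Probabilistic Logics}\label{sec:logics}

We work in the setting of~\cite{WSPK18}, but admit more connectives. Fix a finite, possibly empty, set $\At$ of atoms. (Finiteness is harmless, as a formula mentions only finitely many atoms and the others can be set to~$0$.) A \emph{model} $\CA$ consists of a non-empty set $A$ of states, a map $p\colon A\to[0,1]$ for each $p\in\At$, and for each $a\in A$ a measure $\pi_a$ on~$A$. This measure is either zero, in which case $a$ is \emph{terminating}, or a discrete probability measure, in which case $a$ is \emph{transient}. We write $\pi(a,b)=\pi_a(\{b\})$, and call $b$ a \emph{successor} of $a$ if $\pi(a,b)>0$. A \emph{morphism} is a map $h\colon A\to B$ that preserves the values of atoms and is such that $\pi_{h(a)}$ is the image of $\pi_a$ under~$h$. The inclusions into a disjoint union $\CA+\CB$ are examples.

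\emph{Throughout, $\CK$ is either the class of all models or the class of all finite models.} A \emph{state of $\CK$} is a model in $\CK$ together with one of its states.

\subsection{Modal Logic}
A \emph{connective} is a continuous map $u\colon[0,1]^k\to[0,1]$, where $k\ge0$. The \emph{basic} connectives, which are the ones used in~\cite{WSPK18}, are the rational constants, $\neg r=1-r$, $r\land s=\min(r,s)$, and $r\ominus c=\max(r-c,0)$ for rational $c\in[0,1]$. They define the maximum~$\lor$. A formula is \emph{basic} if all its connectives are. \L{}ukasiewicz disjunction $r\oplus s=\min(r+s,1)$ is not basic.

\emph{Modal formulas} are given by
\[
\psi::=p\mid u(\psi_1,\dots,\psi_k)\mid\Diamond\psi .
\]
Connectives act pointwise, and $(\Diamond\psi)(a)=\int\psi\dif\pi_a$. The formula $\Box0:=\neg\Diamond1$ has value $1$ at terminating states and $0$ at transient ones. As in~\cite{WSPK18}, the \emph{rank} is the nesting depth of $\Diamond$ and atoms, so that $\Diamond p$ has rank~$2$. We write $\CL_n$ for the set of \emph{basic} modal formulas of rank at most~$n$.

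\subsection{First-Order Logic}
\emph{First-order formulas} are given by
\[
\phi::=p(x)\mid x=y\mid u(\phi_1,\dots,\phi_k)\mid\exists x.\,\phi\mid\dia{x}{y}{\phi}.
\]
Equality takes values in $\{0,1\}$, and $\exists$ takes the supremum over all states; we put $\forall=\neg\exists\neg$. The last construct binds~$y$, and integrates $\phi$ as a function of $y$ against the measure $\pi_a$, where $a$ is the value of~$x$. We write $\phi_\CA(\bar a)$ or $\phi(\bar a)$ for truth values, and assume bound variables to be fresh. A modal formula $\psi$ is identified with its standard translation $\psi(x)$, in which $\Diamond\psi'$ becomes $\dia{x}{y}{\psi'(y)}$.

The \emph{rank} of a first-order formula in~\cite{WSPK18} is the nesting depth of $\exists$, $\Diamond$ and atoms. We use a measure that never exceeds the rank.

\begin{defn}
The \emph{modal depth} $\md(\phi)$ is the nesting depth of $\Diamond$ and atoms only. Thus $\md(p(x))=1$ and $\md(x=y)=0$, connectives take the maximum, $\md(\exists x.\,\phi)=\md(\phi)$, and $\md(\dia{x}{y}{\phi})=\md(\phi)+1$.
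\end{defn}

\noindent For a map $f$ from states of $\CK$ to $[0,1]$, we put
\[
\dist_\CK(f,\CL_n)=\inf_{\psi\in\CL_n}\ \sup_{a}\,|f(a)-\psi(a)|,
\]
where $a$ ranges over the states of~$\CK$. Two formulas are \emph{equivalent over $\CK$} if they agree at all states of~$\CK$.

\section{Behavioural Distances and Modal Approximation}\label{sec:dist}

Let $\CA,\CB$ be models. For $e\colon A\times B\to[0,1]$, put
\[
\Phi(e)(a,b)=\bigvee_{p\in\At}|p(a)-p(b)|\ \lor\
\begin{cases}
0&\text{if $a$ and $b$ are terminating,}\\
1&\text{if exactly one of them is,}\\
\inf_\mu\int e\dif\mu&\text{otherwise.}
\end{cases}
\]
Here $\mu$ ranges over the \emph{couplings} of $\pi_a$ and $\pi_b$, that is, the probability measures on $A\times B$ with these marginals. The \emph{depth-$n$ distances} $d_n=\Phi^n(0)$ form an increasing sequence, and \emph{behavioural distance} is $d=\sup_nd_n$. The next lemma is standard (cf.~\cite{BHMW07}).

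\begin{lem}\label{lem:basic}
The infimum in the definition of $\Phi$ is attained, and $d=\Phi(d)$. Moreover, $d(a,h(a))=0$ for every morphism~$h$.
\end{lem}
\begin{proof}
The couplings of two discrete measures form a closed and uniformly tight, hence compact, subset of~$\ell^1$, on which $\mu\mapsto\int e\dif\mu$ is continuous. This gives the first claim.

Monotonicity of $\Phi$ gives $d\le\Phi(d)$. For the converse, only transient $a,b$ need attention. The sets $\{\mu\mid\int d_n\dif\mu\le d(a,b)\}$ are non-empty, compact and decreasing. By monotone convergence, a common member satisfies $\int d\dif\mu\le d(a,b)$.

Finally, $d_n(a,h(a))=0$ follows by induction on $n$, using the coupling concentrated on the graph of~$h$.
\end{proof}

\begin{rem}
In~\cite{WSPK18}, behavioural distance is the value $d^G$ of a bisimulation game, and this agrees with~$d$. Indeed, $d_n$ is the value of the $n$-round game~\cite[Lemma~4.1]{WSPK18}, so $d\le d^G$. Conversely, as $d=\Phi(d)$, Duplicator wins with allowed deviation $d(a,b)$ by always playing an optimal coupling and using $d$ as the new deviation.
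\end{rem}

\begin{defn}
The \emph{defect} of a formula $\phi(x)$ over $\CK$ is
\[
\dfc_\CK(\phi)=\sup_{a,b}\,\bigl(\phi(a)-\phi(b)-d(a,b)\bigr)\ \ge 0,
\]
where $a,b$ range over the states of $\CK$, possibly in different models. We call $\phi$ \emph{non-expansive over $\CK$} if its defect is~$0$. It is \emph{crisply invariant over $\CK$} if $\phi(a)=\phi(b)$ whenever $d(a,b)=0$.
\end{defn}
\noindent Non-expansiveness is what~\cite{WSPK18} calls bisimulation invariance, and it implies crisp invariance. We use the following result as a black box.

\begin{thm}[{\cite[Theorem~4.2]{WSPK18}, \cite{WSPK19}}]\label{thm:wspk}
On every model $\CA$, the distance $d_n$ is a pseudometric. The formulas in $\CL_n$ are non-expansive w.r.t.\ $d_n$, and every map $A\to[0,1]$ that is non-expansive w.r.t.\ $d_n$ is a uniform limit of such formulas.
\end{thm}

\noindent McShane's extension formula~\cite{McS34} turns this into an expression for the distance from~$\CL_n$.

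\begin{lem}\label{lem:dist}
For every map $f$ from states of $\CK$ to $[0,1]$,
\[
\dist_\CK(f,\CL_n)=\tfrac12\sup_{a,b}\,\bigl(f(a)-f(b)-d_n(a,b)\bigr).
\]
\end{lem}
\begin{proof}
Let $\delta\ge0$ be the right-hand side. The inequality `$\ge$' holds because the formulas in $\CL_n$ are non-expansive w.r.t.~$d_n$. For `$\le$', define on the states $a$ of \emph{all} models
\[
g(a)=\min\Bigl(1,\ \delta+\inf_b\bigl(f(b)+d_n(a,b)\bigr)\Bigr),
\]
with $b$ ranging over the states of~$\CK$. Then $g$ is non-expansive w.r.t.~$d_n$. On states of $\CK$ we have $g\le f+\delta$, by taking $b=a$, and $g\ge f-\delta$, by the definition of~$\delta$.

Let $\mathcal U$ be the disjoint union of all models whose states are natural numbers. Only countably many states are reachable from any given state, so every state of every model has distance $0$ from a state of~$\mathcal U$. Hence the approximants of $g$ on $\mathcal U$ provided by Theorem~\ref{thm:wspk} approximate $g$ equally well on all models.
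\end{proof}

\noindent To pass from $d$ to $d_n$, we graft the behaviour of one state beyond depth~$n$ onto the first $n$ levels of another.

\begin{lem}[Grafting]\label{lem:graft}
Let $\CA,\CB\in\CK$, $a\in A$, $b\in B$ and $n\ge0$. There are a model $\CC\in\CK$ extending $\CA+\CB$ and a state $c\in C$ such that $d_n(c,a)=0$ and $d(c,b)\le d_n(a,b)$.
\end{lem}
\begin{proof}
Add to $\CA+\CB$ the states $(s,t,k)\in A\times B\times\{0,\dots,n\}$. The state $(s,t,0)$ has the atom values and the successor measure of~$t$. For $k\ge1$, the state $(s,t,k)$ has the atom values of~$s$. If $s$ or $t$ is terminating, its successor measure is~$\pi_s$. Otherwise, choose a coupling $\mu$ of $\pi_s$ and $\pi_t$ minimizing $\int d_{k-1}\dif\mu$, and let $(s,t,k)$ move to $(s',t',k-1)$ with probability $\mu(s',t')$.

We show by induction on $k$ that
\[
d_k((s,t,k),s)=0\qquad\text{and}\qquad d((s,t,k),t)\le d_k(s,t).
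\]
This is clear for $k=0$. Let $k\ge1$. If $s$ or $t$ is terminating, then $d((s,t,k),s)=0$ and $d(s,t)=d_k(s,t)$, which gives both claims. Otherwise, couple $(s',t',k-1)$ with $s'$, respectively with $t'$, with weight $\mu(s',t')$. By induction, the first coupling has $d_{k-1}$-cost~$0$, and the second has $d$-cost at most $\int d_{k-1}\dif\mu\le d_k(s,t)$. The atom values of $(s,t,k)$ agree with those of $s$, and so differ from those of $t$ by at most $d_k(s,t)$. The claims follow, and we take $c=(a,b,n)$.
\end{proof}

\section{Elimination of Equality}\label{sec:eq}

\begin{defn}
The \emph{$N$-fold splitting} $\CA[N]$ of a model $\CA$ has state set $A\times\{1,\dots,N\}$, with
\[
p(a,i)=p(a)\qquad\text{and}\qquad\pi((a,i),(b,j))=\pi(a,b)/N .
\]
\end{defn}
\noindent The projection $h\colon\CA[N]\to\CA$ is a morphism, and $\CA\in\CK$ implies $\CA[N]\in\CK$.

\begin{lem}[Splitting]\label{lem:split}
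Let $\bar x=(x_1,\dots,x_m)$ be distinct variables. For every formula $\phi(\bar x)$ there are an equality-free formula $\phi^\circ(\bar x)$ with $\md(\phi^\circ)\le\md(\phi)$ and a sequence $\epsilon_N\to0$ such that
\[
|\phi_{\CA[N]}(\bar s)-\phi^\circ_\CA(h(\bar s))|\le\epsilon_N
\]
for all models $\CA$, all $N$, and all $m$-tuples $\bar s$ of pairwise distinct states of $\CA[N]$.
\end{lem}
\begin{proof}
We use induction on the size of $\phi$, for all lists $\bar x$ simultaneously; note that substituting variables does not change the size. The translation fixes $p(x_i)$ and commutes with connectives. It sends $x_i=x_j$ to $1$ if $i=j$, and to $0$ otherwise. In the atomic cases the error is~$0$, and for connectives the claim follows from uniform continuity. The remaining clauses are
\[
(\dia{x_i}{y}{\theta})^\circ=\dia{x_i}{y}{\theta^\circ},\qquad
(\exists y.\,\theta)^\circ=(\exists y.\,\theta^\circ)\lor\bigvee_{i=1}^m(\theta[x_i/y])^\circ,
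\]
where $\theta^\circ$ is formed w.r.t.\ the list $\bar x,y$. They do not increase the modal depth. Let $\epsilon'_N\to0$ be a common error bound for $\theta$ and the formulas $\theta[x_i/y]$, and let $S=\{s_1,\dots,s_m\}$.

In the case of $\Diamond$, the induction hypothesis applies to $(\bar s,t)$ for all $t\notin S$. We have $\pi_{s_i}(S)\le m/N$, and the image of $\pi_{s_i}$ under $h$ is $\pi_{h(s_i)}$. So the error is at most $\epsilon'_N+m/N$.

In the case of $\exists$, we may assume $N>m$. The witness $t=s_i$ yields the value of $(\theta[x_i/y])^\circ$, up to $\epsilon'_N$. The witnesses $t\notin S$ yield the values $\theta^\circ_\CA(h(\bar s),h(t))$, up to $\epsilon'_N$. Since $N>m$, the map $h$ sends the complement of $S$ \emph{onto}~$A$, so the supremum of the latter values is the value of $\exists y.\,\theta^\circ$. The error is thus at most $\epsilon'_N$.
\end{proof}

\noindent Within a fixed model, an equality-free formula cannot see beyond its modal depth.

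\begin{lem}\label{lem:cont}
Let $\theta(\bar x)$ be equality-free with $\md(\theta)\le n$. For every $\epsilon>0$ there is $\delta>0$ such that for every model $\CA$ and all tuples $\bar a,\bar b$ over~$A$,
\[
\max_i d_n(a_i,b_i)\le\delta\quad\text{implies}\quad|\theta_\CA(\bar a)-\theta_\CA(\bar b)|\le\epsilon .
\]
In particular, $\theta_\CA(\bar a)=\theta_\CA(\bar b)$ if $d_n(a_i,b_i)=0$ for all~$i$.
\end{lem}
\begin{proof}
We use induction on $\theta$, for all $n$, and assume $\epsilon\le1$. For an atom we have $n\ge1$, and $\delta=\epsilon$ works. Connectives are uniformly continuous. For $\exists y.\,\theta'$ we use the same witness $c$ on both sides; since $d_n(c,c)=0$, the $\delta$ for $\theta'$ works.

Let $\theta=\dia{x_i}{y}{\theta'}$, so that $\md(\theta')\le n-1$. Choose $\delta'\le1$ for $\theta'$, $n-1$ and $\epsilon/2$, and put $\delta=\delta'\epsilon/2<1$. If $\max_jd_n(a_j,b_j)\le\delta$, then $a_i$ and $b_i$ are both terminating or both transient. In the first case both values are~$0$. In the second case there is a coupling $\mu$ of $\pi_{a_i}$ and $\pi_{b_i}$ with $\int d_{n-1}\dif\mu\le\delta$. By Markov's inequality, the pairs $(a',b')$ with $d_{n-1}(a',b')>\delta'$ have mass at most $\epsilon/2$. For all other pairs, $|\theta'(\bar a,a')-\theta'(\bar b,b')|\le\epsilon/2$, because $d_{n-1}\le d_n$. Integrating against $\mu$ proves the claim.
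\end{proof}

\section{A Rank-Preserving van Benthem--Rosen Theorem}\label{sec:main}

\begin{thm}[Main theorem]\label{thm:main}
Let $\CK$ be the class of all models or the class of all finite models. Let $\phi(x)$ be a first-order formula, with arbitrary continuous connectives, of modal depth at most~$n$ (for instance, of rank at most~$n$). Then
\[
\tfrac12\,\dfc_\CK(\phi)\ \le\ \dist_\CK(\phi,\CL_n)\ \le\ \dfc_\CK(\phi).
\]
In particular, $\phi$ is non-expansive over $\CK$ if and only if it is a uniform limit over $\CK$ of basic modal formulas of rank at most~$n$.
\end{thm}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:dist}, since $d_n\le d$. For the second, put $\delta=\dfc_\CK(\phi)$. Given states $a\in A$ and $b\in B$ with $\CA,\CB\in\CK$, take $\CC$ and $c$ from Lemma~\ref{lem:graft}. In $\CC[N]\in\CK$ we have $d(a,(a,1))=0$ and $d((c,1),b)\le d_n(a,b)$. Hence
\[
\phi_\CA(a)\le\phi_{\CC[N]}((a,1))+\delta
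\qquad\text{and}\qquad
\phi_{\CC[N]}((c,1))\le\phi_\CB(b)+d_n(a,b)+\delta .
\]
By Lemma~\ref{lem:split}, the two values in $\CC[N]$ tend to $\phi^\circ_\CC(a)$ and $\phi^\circ_\CC(c)$ as $N\to\infty$. These limits are equal by Lemma~\ref{lem:cont}, as $d_n(a,c)=0$. Therefore
\[
\phi_\CA(a)-\phi_\CB(b)-d_n(a,b)\le2\delta,
\]
and Lemma~\ref{lem:dist} gives $\dist_\CK(\phi,\CL_n)\le\delta$.
\end{proof}

\begin{expl}[Optimality of the rank]
For $n\ge1$, the formula $\Diamond^n1$ is non-expansive and has rank~$n$. Consider a path $a_0\to\dots\to a_n$ with transition probabilities $1$, all atom values $0$, and $a_n$ terminating. The formula has value $1$ at $a_0$ and $0$ at $a_1$, while $d_{n-1}(a_0,a_1)=0$. So its distance from $\CL_{n-1}$ is~$\frac12$.
\end{expl}

\begin{expl}[Optimality of the constants]
The formula $E(x,y)=\dia{x}{z}{z=y}$ computes the transition probability from $x$ to~$y$. The formula $E(x,x)$ has value $1$ on a loop and $0$ on a two-element cycle. So it has defect~$1$, and distance $\frac12$ from every $\CL_n$.

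For the upper bound, let $p$ be an atom and put
\[
\alpha=\exists y.\,(E(x,y)\land p(y)),\qquad
\beta=\exists y.\,(E(x,y)\land\neg p(y)),\qquad
\phi=(\alpha\lor\tfrac12)\land\neg\beta .
\]
Then $\md(\phi)=1$. At a state with a single successor, $\phi$ is $1$ or $0$ if $p$ is $1$ or $0$, respectively, at that successor. Thus $\dist_\CK(\phi,\CL_1)=\frac12$. If $\phi(a)-\phi(b)>\frac12$, then $\phi(a)\le s:=\alpha(a)$ and $\phi(b)=1-t$, where $t:=\beta(b)$. Moreover, $d(a,b)\ge(\Diamond p)(a)-(\Diamond p)(b)\ge s^2+t^2-1$. Hence $\phi(a)-\phi(b)-d(a,b)\le s-s^2+t-t^2\le\frac12$. So the defect is at most $\frac12$, and the upper bound is attained.
\end{expl}

\noindent \L{}ukasiewicz modal formulas, which may use $\oplus$ besides the basic connectives, need not be non-expansive. For them, crisp invariance is the appropriate hypothesis.

\begin{thm}\label{thm:luk}
For a first-order formula $\phi(x)$ of modal depth at most $n$, the following are equivalent over~$\CK$:
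\begin{enumerate}
\item $\phi$ is crisply invariant;
\item $\phi$ is uniformly continuous w.r.t.\ $d_n$;
\item $\phi$ is a uniform limit of \L{}ukasiewicz modal formulas of rank at most~$n$.
\end{enumerate}
The approximants can be chosen of the form $\psi\oplus\dots\oplus\psi$ with $\psi\in\CL_n$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): Let $a\in A$ and $b\in B$, and put $\CC=\CA+\CB$. By crisp invariance, $\phi_\CA(a)=\phi_{\CC[N]}((a,1))$ for all~$N$, so $\phi_\CA(a)=\phi^\circ_\CC(a)$ by Lemma~\ref{lem:split}. Likewise $\phi_\CB(b)=\phi^\circ_\CC(b)$. Now apply Lemma~\ref{lem:cont}, in which $\delta$ does not depend on the model.

(2)$\Rightarrow$(3): Given $\epsilon>0$, choose an integer $k\ge1$ such that $d_n(a,b)\le1/k$ implies $|\phi(a)-\phi(b)|\le\epsilon$. Then $\phi(a)-\phi(b)\le k\,d_n(a,b)+\epsilon$ for all $a,b$. By Lemma~\ref{lem:dist}, some $\psi\in\CL_n$ is within $\epsilon/k$ of $\phi/k$. The $k$-fold sum $\psi\oplus\dots\oplus\psi=\min(1,k\psi)$ is then within $\epsilon$ of~$\phi$.

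(3)$\Rightarrow$(1): Modal formulas are crisply invariant, by Lemma~\ref{lem:cont} applied in $\CA+\CB$, and crisp invariance passes to limits.
\end{proof}

\section{Exact Definability}\label{sec:exact}

\subsection{Approximation Is Necessary}

At a given state, a modal formula has access to only finitely many linear functionals of the successor distribution. A first-order formula can draw two independent successors and compare them. Let $\gamma=\Diamond\Box0$ be the probability of moving to a terminating state, and put
\[
\chi(x)=\bigl(\gamma(x)\ominus\tfrac12\bigr)\land\dia{x}{y}{\dia{x}{z}{\gamma(y)\land\gamma(z)}} .
\]
This formula is basic and contains no atoms.

\begin{thm}\label{thm:inexact}
The formula $\chi$ is non-expansive over all models, but is not equivalent to any modal formula, even over finite models. In fact, let $\psi$ be a modal formula with arbitrary, possibly discontinuous, connectives and at most $m$ subformulas of the form $\Diamond\psi'$. Then at some state $a$ of a finite model,
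\[
|\chi(a)-\psi(a)|\ge\frac1{1024(m+1)^2}.
\]
\end{thm}
\begin{proof}
Write $\chi=G\land F$ for the two conjuncts, and put $S_a(r)=\pi_a(\{a'\mid\gamma(a')>r\})$. Then $F(a)=\int_0^1S_a(r)^2\dif r$. Since $\gamma$ vanishes at terminating states, $S_a\le1-\gamma(a)$ on $[0,1]$.

We show $\chi(a)-\chi(b)\le d(a,b)$. This is trivial if $G(a)=0$. If $G(b)\le F(b)$, it follows from $G\in\CL_2$. In the remaining case $G(a),G(b)>0$ and $\chi(b)=F(b)$. Then $a$ and $b$ are transient, and $S_a,S_b\le\frac12$. For a coupling $\mu$ that is optimal for~$d$, we obtain
\[
\chi(a)-\chi(b)\le F(a)-F(b)\le\int_0^1|S_a-S_b|\dif r\le\int|\gamma(a')-\gamma(b')|\dif\mu\le\int d\dif\mu\le d(a,b).
\]

For the lower bound, put $M=2(m+1)$ and let all atom values be~$0$. Take a terminating state $\bot$, a state $o$ whose only successor is $o$, and states $s_1,\dots,s_M$, where $s_j$ moves to $\bot$ with probability $j/M$ and to $o$ otherwise. For a probability vector $\nu\in\mathbb R^M$, add a state $a_\nu$ that moves to $\bot$ with probability $\frac34$ and to $s_j$ with probability $\nu_j/4$. Then $G(a_\nu)=\frac14$, and $F(a_\nu)$ is the quadratic form
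\[
Q(\nu)=\frac1{16M}\sum_{j=1}^M\Bigl(\sum_{i\ge j}\nu_i\Bigr)^2 .
\]
As this is at most $\frac1{16}$, we have $\chi(a_\nu)=Q(\nu)$. On the other hand, $\psi(a_\nu)$ is determined by the values $(\Diamond\psi')(a_\nu)$, that is, by $m$ affine functions of~$\nu$.

Consider the polytope of all $\sigma\in[-\frac1M,\frac1M]^M$ that have sum $0$ and are annihilated by the linear parts of these $m$ functions. It is cut out of the cube by $m+1$ linear equations. So a vertex $\sigma$ has at least $M-(m+1)=M/2$ coordinates of absolute value $1/M$. Each $\sigma_j$ is a difference of two consecutive tail sums, whence
\[
Q(\sigma)\ge\frac1{64M}\sum_j\sigma_j^2\ge\frac1{128M^2}.
\]
Let $\nu$ be uniform. Then $\nu$ and $\nu\pm\sigma$ are probability vectors, and $\psi$ has the same value at the three corresponding states. But
\[
Q(\nu+\sigma)+Q(\nu-\sigma)-2Q(\nu)=2Q(\sigma)\ge\frac1{64M^2}.
\]
Hence the error at one of the three states is at least $1/(256M^2)=1/(1024(m+1)^2)$.
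\end{proof}

\noindent Call a first-order formula an \emph{expectation formula} if it contains neither equality nor~$\exists$. Since $\chi$ is of this kind, one might hope to repair exactness by admitting all expectation formulas. With basic or \L{}ukasiewicz connectives, this does not suffice.

\begin{prop}\label{prop:quantile}
If there is an atom $p$, then some basic non-expansive formula $\xi(x)$ is not equivalent over finite models to any expectation formula with piecewise linear connectives.
\end{prop}
\begin{proof}
Write $T$ for $\Box0$, and put
\[
\theta_c(x)=\dia{x}{z}{(T(z)\land(c\lor p(z)))\lor(\neg T(z)\land\neg c)},\qquad
\xi=\theta_0\land\theta_1\land\forall y.\,\theta_{p(y)} .
\]
Let $a$ be transient, let $t=\gamma(a)$, and let $S(r)$ be the probability of moving from $a$ to a terminating state where $p>r$. For $c\in[0,1]$ we have $\theta_c(a)=1-t+(2t-1)c+\int_c^1S\dif r$. This is continuous in $c$, and affine on every interval containing no value of~$p$. As $S$ is non-increasing, it follows that
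\begin{equation}\label{eq:xi}
\xi(a)=\min_{c\in[0,1]}\theta_c(a)=1-t+\int_0^1\min(S(r),2t-1)\dif r .
\end{equation}
The first equality also holds at terminating states. Each $\theta_c$ is a uniform limit of basic modal formulas, so $\xi$ is non-expansive.

Let $\rho$ be a finitely supported distribution on $(0,1]$, let $\lambda\in[0,1]$, and let $\eta\in[0,\frac12]$. Consider the model with a state $o$ whose only successor is $o$, terminating states $s_r$ with $p(s_r)=r$ for $r\in\{0\}\cup\operatorname{supp}\rho$, and a state $a$ with
\[
\pi_a=\tfrac12\delta_o+\tfrac12\delta_{s_0}+\eta\sigma,\qquad
\sigma=\sum_r\rho(r)\delta_{s_r}-\tfrac\lambda2\delta_o-(1-\tfrac\lambda2)\delta_{s_0}.
\]
All other atom values are~$0$. Let $\partial$ denote the right derivative at $\eta=0$. By~\eqref{eq:xi},
\[
\partial\xi(a)=-\tfrac\lambda2+\int_0^1\min\bigl(\rho((r,1]),\lambda\bigr)\dif r .
\]
As a function of $\lambda$, this determines $\rho$: the right derivative of the integral w.r.t.\ $\lambda<1$ is the length of the interval $\{r\mid\rho((r,1])>\lambda\}$.

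Now let $\theta$ be an expectation formula with piecewise linear connectives. Its value at any tuple of states is continuous in $\eta$, and at $\eta=0$ does not depend on $\rho$ or~$\lambda$. We claim that for tuples $\bar b$ over $\{a,o,s_0\}$, the derivative $\partial\theta(\bar b)$ exists and is determined by $\lambda$ and finitely many integrals $\int g\dif\rho$, where the functions $g$ depend only on $\theta$ and~$\bar b$. This follows by induction. Atoms are constant in $\eta$, and connectives are handled by the chain rule for one-sided derivatives. For $\theta=\dia{x_i}{z}{\theta'}$, the value is $0$ if $b_i=s_0$, and is $\theta'(\bar b,o)$ if $b_i=o$. If $b_i=a$, then
\[
\partial\theta(\bar b)=\tfrac12\partial\theta'(\bar b,o)+\tfrac12\partial\theta'(\bar b,s_0)+\sum_b\sigma(b)\,\theta'(\bar b,b)|_{\eta=0},
\]
which introduces one further integral. This proves the claim. By linear algebra, finitely many integrals cannot distinguish all finitely supported distributions~$\rho$. So no such $\theta(x)$ is equivalent to~$\xi$.
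\end{proof}

\subsection{An Exact Characterization}

What expectation formulas lack is the ability to take a supremum over successors. Extend first-order logic by formulas $R(x,y)$, with value $1$ if $y$ is a successor of $x$ and $0$ otherwise, and call the resulting formulas \emph{$R$-formulas}. For distinct variables $y,z$, we abbreviate $\exists z.\,(R(y,z)\land\theta)$ as $\exists z{\leftarrow}y.\,\theta$. An $R$-formula is \emph{guarded} if it is equality-free and contains $\exists$ and $R$ only in this combination.

\begin{thm}\label{thm:exact}
An $R$-formula $\phi(x)$ is crisply invariant over $\CK$ if and only if it is equivalent over $\CK$ to a guarded formula. The latter can be chosen basic if $\phi$ is basic.
\end{thm}
\begin{proof}
If $d(a,b)=0$, then by Lemma~\ref{lem:basic} either both states are terminating, or $\pi_a$ and $\pi_b$ have a coupling concentrated on pairs at distance~$0$. Such a coupling matches each successor of either state with a successor of the other. By induction, guarded formulas therefore agree on tuples that are componentwise at distance~$0$. This proves `if'.

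Conversely, let $\phi$ be crisply invariant, and let $q$ be the nesting depth of $\exists$ and $\Diamond$ in~$\phi$. Put $k_r=(3^r-1)/2$ and $H=k_q+1$. Fix $\CA\in\CK$ and $a\in A$.

\smallskip\noindent\emph{Step 1: Cutting the model at depth $H$.}
Let $U^k(\bar s)$ be the set of states within distance $k$ of an entry of $\bar s$ in the undirected graph of the successor relation. Write $\bar s\cong_k\bar t$ if there is a bijection $U^k(\bar s)\to U^k(\bar t)$ that maps $\bar s$ to $\bar t$ and preserves atom values and transition probabilities. Let $\mathcal M$ be the disjoint union of $q+1$ copies of a model~$\mathcal D$. We claim that in~$\mathcal M$,
\[
\bar s\cong_{k_r}\bar t\quad\text{implies}\quad\theta(\bar s)=\theta(\bar t)
\]
whenever $\exists$ and $\Diamond$ are nested at most $r$ deep in $\theta$ and $|\bar s|+r\le q+1$.

We use induction on $\theta$; only the binders need an argument. Let $f$ be the bijection and $k=k_{r-1}$, so that $k_r=3k+1$. If $s\in U^{2k+1}(\bar s)$, then a restriction of $f$ shows $\bar ss\cong_k\bar tf(s)$. This applies to all successors of $s_i$, which $f$ maps bijectively to those of $t_i$, preserving probabilities. That settles the case of~$\Diamond$. If $s\notin U^{2k+1}(\bar s)$, then $U^k(s)$ and $U^k(\bar s)$ are disjoint and non-adjacent. Let $t$ be the state corresponding to $s$ in a copy of $\mathcal D$ that avoids~$\bar t$; then $\bar ss\cong_k\bar tt$. So every witness on one side can be matched on the other. By symmetry, this settles the case of~$\exists$.

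Now define models $\CA^+$ and $\CA^-$ on $A\times\{0,\dots,H\}$, with atom values taken from~$\CA$. In both, $\pi((b,\ell),(b',\ell+1))=\pi(b,b')$ for $\ell<H$. In $\CA^+$ we put $\pi((b,H),(b',H))=\pi(b,b')$, while in $\CA^-$ the states $(b,H)$ are terminating. The projection $\CA^+\to\CA$ is a morphism, and the two versions of $(a,0)$ are related by $\cong_{H-1}$. Crisp invariance and the claim for $\mathcal D=\CA^++\CA^-$ give $\phi_\CA(a)=\phi_{\CA^-}((a,0))$.

\smallskip\noindent\emph{Step 2: Unravelling and splitting.}
Let $\CT_N$ be the following tree. Its states are the sequences $w=(a_1,i_1)\dots(a_\ell,i_\ell)$ with $0\le\ell\le H$ and $1\le i_j\le N$, where each $a_j$ is a successor of $a_{j-1}$ and $a_0=a$. Put $\last(w)=a_\ell$. The state $w$ has the atom values of $\last(w)$. It is terminating if $\ell=H$, and otherwise moves to $w(b,i)$ with probability $\pi(\last(w),b)/N$. Then $\CT_N\in\CK$, and $w\mapsto(\last(w),\ell)$ is a morphism into~$\CA^-$. By Step~1, the value of $\phi$ at the root of $\CT_N$ is $\phi_\CA(a)$, for every~$N$.

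\smallskip\noindent\emph{Step 3: Translation.}
A \emph{shape} is a finite rooted tree $\tau$ of height at most $H$ whose nodes are variables. An \emph{embedding} $e\colon\tau\to\CT_N$ is an injective map preserving the root and the child relation; its image is closed under prefixes. For a node $y$ of depth $|y|$ and $1\le j\le H-|y|$, let $\tau_{y,j}$ be $\tau$ extended by a fresh branch $y\to z_1\to\dots\to z_j$, where $z_j=z$ is the bound variable under consideration.

For an $R$-formula $\theta$ with free variables in $\tau$, we define a guarded formula $\theta^\tau$ by recursion on the size of~$\theta$. The translation fixes $p(y)$ and commutes with connectives. It sends $y=y'$ to $1$ if $y$ and $y'$ are the same node, and $R(y,y')$ to $1$ if $y'$ is a child of $y$; otherwise it sends these formulas to~$0$. Finally,
\begin{align*}
(\dia{y}{z}{\theta})^\tau&=\begin{cases}\dia{y}{z}{\theta^{\tau_{y,1}}}&\text{if }|y|<H,\\0&\text{if }|y|=H,\end{cases}\\
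(\exists z.\,\theta)^\tau&=\bigvee_{y\in\tau}(\theta[y/z])^\tau\ \lor\ \bigvee_{y\in\tau}\ \bigvee_{j=1}^{H-|y|}\exists z_1{\leftarrow}y\,\dots\,\exists z_j{\leftarrow}z_{j-1}.\ \theta^{\tau_{y,j}} .
\end{align*}
We claim that $\theta_{\CT_N}(e)-\theta^\tau_\CA(\last\circ e)\to0$ as $N\to\infty$, uniformly in the embedding~$e$. The atomic cases are exact, because $\CT_N$ is a tree, and connectives are uniformly continuous.

For $\Diamond$, the case $|y|=H$ is exact. If $|y|<H$, then the successors of $e(y)$ in the image of $e$ have total probability at most $|\tau|/N$, and every other successor extends $e$ to an embedding of $\tau_{y,1}$. Moreover, $\last$ maps $\pi_{e(y)}$ to $\pi_{\last(e(y))}$. So the error grows by at most $|\tau|/N$.

For $\exists$, the witnesses in the image of $e$ account for the first disjunction. Any other witness $w$ has a longest prefix $e(y)$ in the image. It thus determines an extension of $e$ to some $\tau_{y,j}$, and a path of length $j$ from $\last(e(y))$ in~$\CA$. Conversely, if $N>|\tau|$, then every path of length $j\le H-|y|$ from $\last(e(y))$ arises in this way, since its first step can be lifted outside the image of~$e$. These witnesses therefore account for the second disjunction, and the claim is proved.

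Take for $\tau$ the single node~$x$. Together with Step~2, the claim gives $\phi_\CA(a)=\phi^\tau_\CA(a)$. The formula $\phi^\tau$ does not depend on $\CA$ or~$a$, and it is basic if $\phi$ is.
\end{proof}

\section{Second-Order Logic}\label{sec:so}

\emph{Second-order formulas} extend the first-order formulas of Section~\ref{sec:logics} (without~$R$) by $X(x_1,\dots,x_k)$ and $\exists X.\,\phi$. Here $X$ ranges over all maps $A^k\to[0,1]$, and $\exists X$ takes a supremum. The monadic fragment, where $k=1$, is the obvious candidate for a probabilistic Janin--Walukiewicz theorem. However, even the full logic yields no more than limits of modal formulas.

\begin{thm}\label{thm:so}
Let $\phi(x)$ be a second-order formula with no free variables other than~$x$. Then $\phi$ is non-expansive over $\CK$ if and only if it is a uniform limit over $\CK$ of basic modal formulas. If $\phi$ is non-expansive and basic, with $\Diamond$ nested at most $r$ deep, then $\dist_\CK(\phi,\CL_k)\le(r\ln k+1)/k$ for all $k\ge1$.
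\end{thm}
\begin{proof}
`If' is clear, so let $\phi$ be non-expansive. For $\eta\in[0,1]$, let $\CA_\eta$ arise from $\CA$ by adding a terminating state $\bot$ with atom values $0$, and replacing $\pi_a$ by $(1-\eta)\pi_a+\eta\delta_\bot$ at all transient states~$a$. Write $a_\eta$ for the state $a$ in $\CA_\eta$. The inclusion $\CA\to\CA_0$ is a morphism, so $\phi(a)=\phi(a_0)$.

The models $\CA_0$ and $\CA_\eta$ have the same states and atom values. Hence for every second-order formula $\theta$ there is a function $\omega$ with $\omega(\eta)\to0$ as $\eta\to0$ such that
\begin{equation}\label{eq:robust}
|\theta_{\CA_\eta}-\theta_{\CA_0}|\le\omega(\eta)
\end{equation}
for all $\CA$ and all assignments. Indeed, quantifiers do not increase the error, connectives are uniformly continuous, and each $\Diamond$ adds at most~$\eta$. Fix $\omega$ for $\theta=\phi$. In the basic case we can take $\omega(\eta)=r\eta$.

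Next we show by induction on $k$ that for $a\in A$ and $b\in B$,
\[
d(a_\eta,b_\eta)\le d_k(a,b)+(1-\eta)^k .
\]
This is trivial for $k=0$. For the step from $k$ to $k+1$, note that $d(a_\eta,b_\eta)=d_1(a,b)$ if $a$ or $b$ is terminating. Otherwise, let $\mu$ be a coupling of $\pi_a$ and $\pi_b$ that is optimal for~$d_k$. The coupling $(1-\eta)\mu+\eta\delta_{(\bot,\bot)}$ has $d$-cost at most
\[
(1-\eta)\Bigl(\int d_k\dif\mu+(1-\eta)^k\Bigr)\le d_{k+1}(a,b)+(1-\eta)^{k+1},
\]
and the atom values differ by at most $d_{k+1}(a,b)$.

Applying non-expansiveness to $a_\eta$ and $b_\eta$, we get $\phi(a)-\phi(b)\le d_k(a,b)+(1-\eta)^k+2\omega(\eta)$. By Lemma~\ref{lem:dist},
\[
\dist_\CK(\phi,\CL_k)\le\omega(\eta)+\tfrac12(1-\eta)^k .
\]
Both claims follow by taking $\eta=(\ln k)/k$.
\end{proof}

\begin{rem}
The probability of eventual termination is defined by the $\mu$-calculus formula $\mu X.\,(\Box0\lor\Diamond X)$. On a single loop $\CA$ it is $0$, but in $\CA_\eta$ it is $1$ for every $\eta>0$. By~\eqref{eq:robust}, it has uniform distance at least $\frac12$ from every second-order formula. Any logic containing the probabilistic $\mu$-calculus must therefore be discontinuous in the transition probabilities.
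\end{rem}

\begin{rem}
The rank in Theorem~\ref{thm:so} cannot be bounded in general. The operator $F(X)=\frac12(\Box0+\Diamond X)$ contracts the supremum norm by a factor of $\frac12$ and preserves non-expansiveness. So its fixed point $V$ is non-expansive, and $\|X-V\|\le2\|F(X)-X\|$ for all~$X$. It follows that $V$ is defined by the monadic formula $\inf_X\min(1,X(x)+2\sup_y|F(X)(y)-X(y)|)$. But $V$ is $0$ on a loop and $2^{-k-1}$ at the start of a terminating path with $k$ transitions. These two states have $d_k$-distance~$0$, so $\dist_\CK(V,\CL_k)>0$ for every~$k$.
\end{rem}

\section{Conclusions}

The probabilistic van Benthem theorem holds with no increase in rank, over all models and over finite models, and for arbitrary continuous connectives. Neither the bound on the rank nor the use of approximation can be improved. Exact definability is recovered by guarded formulas, and the passage to second-order logic loses the bound on the rank but not modal approximability.

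Two questions remain. First, Theorem~\ref{thm:exact} expresses every crisply invariant first-order formula exactly, but it does so using the relation~$R$. We do not know whether these formulas have an effective exact syntax inside the original logic; Proposition~\ref{prop:quantile} rules out the most obvious candidate. Second, Theorem~\ref{thm:so} leaves room for a Janin--Walukiewicz theorem in a second-order logic with discontinuous operations.

\end{document}
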